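\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\refl}{refl}
\DeclareMathOperator{\fold}{fold}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks

\begin{document}

\title{Planar Convex Bodies Have Axiality at Least Three Quarters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The axiality of a planar convex body is the largest fraction of its area occupied by a subset with a line of symmetry. Goenka, Moore, Sun and White proved that the infimum of the axiality over all planar convex bodies lies between $0.69476$ and $0.80474$. We raise the lower bound to $3/4$. The proof combines a reflection chosen by a variational principle with a new estimate for bodies close to a triangle, and it can be checked by hand. A similar variational principle raises the lower bound for the folding symmetry of planar convex bodies from $3/8$ to $4/9$.
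\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A typical convex body has no symmetry at all, but it always contains symmetric bodies of comparable size. The size of the largest one is a natural measure of how symmetric the body is. Gr\"unbaum's survey \cite{Gru} describes many measures of this kind.

Write $|\cdot|$ for area and $\refl_{\mathcal L}$ for reflection in a point or a line $\mathcal L$. Following Chakerian and Stein \cite{CS}, and in the notation of \cite{GMSW}, for a convex body $K\subset\R^2$ and $k\in\{0,1\}$ we put
\[
\sym_k(K)=\max_{\dim \mathcal L=k}\frac{|K\cap\refl_{\mathcal L}(K)|}{|K|}\,,\qquad \sigma(2,k)=\inf_K\sym_k(K)\,.
\]
For central symmetry the answer is classical: the Kovner--Besicovitch theorem \cite{Bes} says that $\sigma(2,0)=2/3$.

The quantity $\sym_1(K)$ is the \emph{axiality} of $K$. Its infimum is $2(\sqrt2-1)$ over centrally symmetric bodies, by Nohl \cite{Noh}, and also over triangles, by Buda and Mislow \cite{BM}. For general bodies, Krakowski \cite{Kra} proved $\sigma(2,1)\ge5/8$, Lassak \cite{Las} proved $\sigma(2,1)\ge 2/3$, and Choi \cite{Cho} found a quadrilateral of axiality about $0.816$. The best bounds we know of are due to Goenka, Moore, Sun and White \cite{GMSW}:
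\[
0.69476<\tfrac{2}{41}(10+3\sqrt2)\le\sigma(2,1)\le\tfrac13(1+\sqrt2)<0.80474\,.
\]
Our main result removes the lower half of this interval.

\begin{theorem}
\label{thm:axiality}
Every planar convex body $K$ satisfies $\sym_1(K)\ge 3/4$. Hence $\sigma(2,1)\ge 3/4$.
\end{theorem}

We do not improve the upper bound, and the exact value of $\sigma(2,1)$ remains open.

Lassak's bound comes from an inscribed axially symmetric hexagon. The idea of comparing $K$ with a triangle formed by alternate sides of such a hexagon, and then using the symmetry of that triangle, is from \cite{GMSW}. We keep this outline and replace both of its steps. Our hexagon is built on two parallel chords that have a common perpendicular bisector and cut off one fifth of the area each. If reflection in that bisector retains less than $3/4$ of the area, then the two halves of the body must overhang each other in essentially the same pattern as for a triangle. For the second step we prove the following inequality.

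\begin{theorem}
\label{thm:triangle}
For every planar convex body $K$ and every triangle $T$,
\[
|K|\sym_1(K)\ge(\sqrt2-1)\bigl(3|K\cap T|-|T|\bigr)\,.
\]
\end{theorem}

Taking $K=T$ recovers the bound of Buda and Mislow, so the factor $\sqrt2-1$ is best possible. The right side equals $2(\sqrt2-1)|T|-3(\sqrt2-1)|T\setminus K|$. The corresponding estimate in \cite{GMSW} has $2$ in place of $3(\sqrt2-1)\approx1.243$.

Lassak \cite{Las} also introduced the \emph{folding symmetry} $\sym_{\fold}(K)$. It is the maximum of $2|K\cap\mathcal H|/|K|$ over the half-planes $\mathcal H$ for which $\refl_{\partial\mathcal H}(K\cap\mathcal H)\subset K$. He proved that it is at least $1/4$. In \cite{GMSW} this was raised to $3/8$ with computer assistance, and to $4/9$ for centrally symmetric bodies. We show that central symmetry is not needed.

\begin{theorem}
\label{thm:fold}
Every planar convex body $K$ satisfies $\sym_{\fold}(K)\ge4/9$.
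\end{theorem}

Section~\ref{sec:axiality} proves Theorems~\ref{thm:axiality} and~\ref{thm:triangle}, with two calculations postponed to the appendices. Section~\ref{sec:fold} proves Theorem~\ref{thm:fold}.

\section{Axiality in the plane}
\label{sec:axiality}

The inequalities in all three theorems pass to Hausdorff limits, so we assume from now on that $K$ is strictly convex. Inclusions used to compare areas are understood up to null sets. A star denotes reflection in the $x$-axis.

\subsection{Caps}

A \emph{cap} is a convex body $\Gamma\subset\{x\ge0\}$ that meets the $y$-axis in the segment from $(0,-1)$ to $(0,1)$. Put $\Gamma^+=\Gamma\cap\{y\ge0\}$ and $\Gamma^-=\Gamma^*\cap\{y\ge0\}$. The \emph{overlap} and the \emph{loss} of $\Gamma$ are
\[
v=|\Gamma\cap\Gamma^*|\,,\qquad \ell=|\Gamma|-v=|\Gamma^+\setminus\Gamma^-|+|\Gamma^-\setminus\Gamma^+|\,.
\]
Let $(p,0)$ be the last point of $\Gamma$ on the $x$-axis. The triangle with vertices $(0,\pm1)$ and $(p,0)$ has area $p$, so $p\le v$. For $u\in\R$ define the wedge
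\[
W(u)=\{(x,y):x\ge0,\ |y|\le1-ux\}\,,
\]
which has area $1/u$ when $u>0$.

\begin{lemma}
\label{lem:cap}
Let $\Gamma\subset W(u)$ be a cap. Then
\begin{equation}
\label{eq:capv}
u\le \frac{2}{|\Gamma|}-\frac1v\,.
\end{equation}
If $up>-1$, then also
\begin{equation}
\label{eq:capp}
\ell+\frac{v+p}{2}\le\frac{2p}{1+up}
\end{equation}
and
\begin{equation}
\label{eq:caparea}
|\Gamma|\le\frac{2p}{1+p\min\{u,0\}}\,.
\end{equation}
\end{lemma}

\begin{proof}
If $y\ge0$, the segment from $(x,y)$ to $(0,-1)$ meets the $x$-axis at $x/(1+y)$. Hence both $\Gamma^+$ and $\Gamma^-$ lie in
\[
U(u,p)=\{(x,y)\in W(u):y\ge0,\ x\le p(1+y)\}\,.
\]
For $-1<up\le1$ we have
\begin{equation}
\label{eq:U}
|U(u,p)|=\frac{2p}{1+up}-\frac p2\,.
\end{equation}
Since $|\Gamma^+\cup\Gamma^-|=\ell+v/2$, this gives \eqref{eq:capp}. As $p\le v$ and $uv\le1$, we may replace $p$ by $v$ in this argument. That gives \eqref{eq:capv} when $uv>-1$, and otherwise \eqref{eq:capv} is trivial.

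For \eqref{eq:caparea} we may assume $u\le0$. A supporting line at $(p,0)$ has the form $x=p+ky$ with $|k|\le p$. It cuts from $W(u)$ a region of area
\[
2p-up^2-\frac{uk^2(1-up)^2}{1-u^2k^2}\,.
\]
This is nondecreasing in $|k|$ and equals $2p/(1+up)$ at $|k|=p$.
\end{proof}

We record a special case. Let $I$ be an isosceles triangle with reflection $R$, let $L$ be a closed convex set containing the base of $I$, and put $\mu=|I\setminus L|$. After scaling the axes, \eqref{eq:capv} applies to $L\cap I$ with $u=1/|I|$ and gives
\begin{equation}
\label{eq:iso}
|I\setminus(L\cap RL)|\le\frac{2\mu|I|}{\mu+|I|}\,.
\end{equation}
(If $L\cap I$ has no interior, this is trivial.)

\subsection{Bodies close to a triangle}

We use two reflections of a triangle, both of which occur in the work of Buda and Mislow \cite{BM}. Removing area near a vertex may be costly for one of them, but we will see that it is cheap for a suitable average of the two.

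\begin{lemma}
\label{lem:corner}
Let $O=(0,0)$, $P=(1,0)$, $Q=(0,1)$, and normalize area so that $|OPQ|=1$. Let $L$ be a closed convex set containing $P$ and $Q$, let $M=OPQ\setminus L$, and let $\rho=|M|$. If $0\le b\le a<1$ and $G=\{x\ge a-by\}$, then
\[
|M\cap G|\le F(\rho):=\frac{(1-a)^2\rho}{1-b\rho}\,.
\]
\end{lemma}

\begin{proof}
The line $\partial G$ meets the triangle in a segment from $X=(a,0)$ to a point $Y$ of $\overline{PQ}$. Let $Z$ be the point of $L\cap\overline{XY}$ nearest to $X$, and let the line $PZ$ meet $\overline{OQ}$ at $Q'=(0,t)$. Then $|OPQ'|=t$ and $|PXZ|=F(t)$. Since $PZY\subset L$, we have $|M\cap G|\le F(t)$, which suffices if $t\le\rho$.

By convexity and the choice of $Z$, the region $OPQ'\setminus PXZ$ lies in $M\setminus G$. Thus $|M\cap G|\le\rho-t+F(t)$. If $t>\rho$, this is at most $F(\rho)$, because $F'\le1$ on $[0,1]$.
\end{proof}

\begin{lemma}
\label{lem:thirds}
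Let $T$ be a triangle of area $1$, and let $L\subset T$ be a convex body containing the middle third of each side. If $\delta=|T\setminus L|\le1/6$, then $|L|\sym_1(L)\ge(\sqrt2-1)(2-3\delta)$.
\end{lemma}

\begin{proof}
Label the vertices so that $\overline{AB}$ is a longest side and $\overline{BC}$ is a shortest side. Let $r$ be the ratio of the lengths of $\overline{AC}$ and $\overline{AB}$, and let $q=r\cos\angle BAC$. Then $1/2\le q<r\le1$. Put
\[
\zeta=\frac{1-r}{1+r}\,,\qquad \xi=\frac{2q-1}{2q+1}\,.
\]
Both numbers lie in $[0,1/3)$, and $q\le r$ is equivalent to
\begin{equation}
\label{eq:region}
(3-\xi)(3-\zeta)\ge8\,.
\end{equation}

Let $R_1$ be reflection in the angle bisector at $A$. The kite $S_1=T\cap R_1T$ is obtained from $T$ by removing a triangle at $B$, which takes the fractions $1-r$ of $\overline{BA}$ and $1/(1+r)$ of $\overline{BC}$. Hence $|S_1|=1-\zeta$.

Next take orthogonal axes, scaled so that $A=(0,0)$, $B=(1,0)$ and $C=(q,1)$, and put $h=(1-\xi)/2=1/(2q+1)$. Let $S_2$ be the possibly degenerate pentagon with vertices
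\[
(\xi,0),\quad(1,0),\quad(1-(1-q)h,h),\quad(2qh,2h),\quad(qh,h)\,.
\]
It is invariant under the reflection $R_2$ in the line $x=2qh=(1+\xi)/2$. It is obtained from $T$ by removing two triangles. The one at $A$ takes the fractions $\xi$ of $\overline{AB}$ and $h$ of $\overline{AC}$, and the one at $C$ takes $\xi$ of $\overline{CA}$ and $1-h$ of $\overline{CB}$. Hence $|S_2|=1-\xi$.

The set $T\setminus L$ splits into parts $M_A,M_B,M_C$, which lie in the three corner triangles of area $1/9$ cut off by the trisection points. The \emph{cost} of $M_V$ in $S_j$ is $|(M_V\cup R_jM_V)\cap S_j|$, so that $|L\cap R_jL|$ is at least $|S_j|$ minus the three costs. Put $\rho_V=9|M_V|\in[0,1]$. We claim that each cost is at most $|M_V|$ times the corresponding entry of the following table.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
 & V=A & V=B & V=C\\ \hline
S_1 & \dfrac{2}{1+r\rho_A} & 2(1-3\zeta)^2 & 2\\
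S_2 & \dfrac{2(1-3\xi)^2}{1-2\xi\rho_A/(1-\xi)} & 2 & 2(1-3\xi)^2
\end{array}
\]
The entries equal to $2$ are trivial, and we verify the other four.
\begin{itemize}
\item For $M_A$ in $S_1$, apply \eqref{eq:iso} to the isosceles triangle with apex $A$ whose equal sides lie along $\overline{AB}$ and $\overline{AC}$ and are one third as long as $\overline{AB}$. Its area is $1/(9r)$, and its base lies in $L$ because $1/3\le1/(3r)\le2/3$.
\item For $M_B$ in $S_1$, the cost is zero if $r\le2/3$. Otherwise apply Lemma~\ref{lem:corner} with $a=3(1-r)$ and $b=1-r^2$. This gives the factor $2(3-2/r)^2$, and $0\le3-2/r=(1-5\zeta)/(1-\zeta)\le1-3\zeta$.
\item For $M_A$ in $S_2$, apply Lemma~\ref{lem:corner} with $a=3\xi$ and $b=2\xi/(1-\xi)$.
\item For $M_C$ in $S_2$, take $a=3\xi$ and $b=2\xi/(1+\xi)\le1/2$, and measure area in units of $1/9$. The corner at $C$ meets $S_2$ in an $R_2$-invariant triangle $I$ of area $(1-a)^2/(1-b)$ whose base lies in $L$. If $\mu=|I\setminus L|>0$, then Lemma~\ref{lem:corner} gives
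\[
\frac1\mu+\frac1{|I|}\ge\frac{1/\rho_C+1-2b}{(1-a)^2}\ge\frac1{(1-a)^2\rho_C}\,,
\]
and \eqref{eq:iso} gives the entry.
\end{itemize}

Now average the two rows with weights $w_1,w_2\ge0$ of sum $1$. The averaged entry for $A$ is convex in $\rho_A$, so it is largest at $\rho_A=0$ or $\rho_A=1$. Therefore
\begin{equation}
\label{eq:avg}
|L|\sym_1(L)\ge1-w_1\zeta-w_2\xi-\delta\max\{\kappa_1,\kappa_2,\kappa_3\}\,,
\end{equation}
where
\begin{gather*}
\kappa_1=2w_1+2w_2(1-3\xi)^2,\qquad \kappa_2=2w_2+2w_1(1-3\zeta)^2,\\
\kappa_3=w_1(1+\zeta)+2w_2(1-3\xi)(1-\xi)\,.
\end{gather*}
Put $\pi_1=\xi\zeta(3-\xi)$ and $\pi_2=\xi\zeta(3-\zeta)$. By \eqref{eq:region}, $\pi_1\le\xi(1-3\xi)$ and $\pi_2\le\zeta(1-3\zeta)$. We choose
\[
w_1:w_2=(\xi+\pi_1):(\zeta+\pi_2)\,,
\]
with equal weights if $\xi=\zeta=0$. The right side of \eqref{eq:avg} is affine in $\delta$, so it suffices to compare it with $(\sqrt2-1)(2-3\delta)$ at $\delta=0$ and at $\delta=1/6$.

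The difference $w_1-w_2$ has the sign of $(\xi-\zeta)(1-\xi\zeta)$. Hence $w_1\zeta+w_2\xi\le(\xi+\zeta)/2$, which is at most $3-2\sqrt2$ by \eqref{eq:region}. This settles $\delta=0$.

At $\delta=1/6$, the right side of \eqref{eq:avg} equals $2/3-\max_j\ve_j$, where
\[
\ve_1=w_1\zeta-w_2\xi(1-3\xi),\qquad \ve_2=w_2\xi-w_1\zeta(1-3\zeta),\qquad \ve_3=\frac{\ve_1}3+\frac{w_1(5\zeta-1)}6\,.
\]
Let $g=\sqrt{\xi\zeta}$. If $g=0$, then $\ve_1,\ve_2\le0$. Otherwise $2\sqrt2g^2\le\sqrt{\pi_1\pi_2}\le g$, and
\[
\ve_1,\ve_2\le\frac{\xi\zeta-\pi_1\pi_2}{\xi+\zeta+\pi_1+\pi_2}\le\frac{g-\sqrt{\pi_1\pi_2}}2\le\frac{g-2\sqrt2g^2}{2}\le\frac1{16\sqrt2}<0.045\,.
\]
By \eqref{eq:region} we also have $\xi\le\frac38(1-3\zeta)$. So if $\zeta>1/5$, then
\[
w_1\le\frac{2\xi}{2\xi+\zeta}\le\frac{3(1-3\zeta)}{3-5\zeta}\le\frac94(1-3\zeta)\,.
\]
Since $(1-3\zeta)(5\zeta-1)\le1/15$, it follows that $w_1(5\zeta-1)\le0.15$ for every $\zeta$, and $\ve_3<0.04$. Finally, $2/3-0.045>\frac32(\sqrt2-1)$.
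\end{proof}

The hypothesis on the middle thirds can be arranged by optimizing the triangle. Put
\[
J(T)=3|K\cap T|-|T|\,.
\]

\begin{prop}
\label{prop:triangle}
If $T$ is a triangle with $J(T)\ge\frac95|K|$, then $|K|\sym_1(K)\ge(\sqrt2-1)J(T)$.
\end{prop}

\begin{proof}
Every such triangle has $|K\cap T|\ge\frac9{10}|K|$ and $|T|\le\frac65|K\cap T|$. In particular, it has bounded area and shares with $K$ a disc of fixed radius. These triangles therefore form a compact family, and we may assume that $T$ maximizes $J$.

Parametrize a side of $T$ affinely by $t\in[-1,1]$, and let $I$ be the interval of parameters that belong to $K$. Displace this side outward by $\ve(\alpha+\beta t)$, keeping the lines of the other two sides fixed. Since $K$ is strictly convex, $J$ is differentiable at $\ve=0$, and so
\[
3\int_I(\alpha+\beta t)\,dt=\int_{-1}^1(\alpha+\beta t)\,dt\qquad\text{for all }\alpha,\beta\,.
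\]
Thus $I=[-1/3,1/3]$. As $|T\setminus K|\le|T|/6$, Lemma~\ref{lem:thirds} applies to $L=K\cap T$ after scaling.
\end{proof}

\subsection{Lower bound}
\label{subsec:lb}

The first reflection comes from a classical fact going back to Dupin \cite{Dup}: a chord that cuts off a fixed area turns, to first order, about its midpoint.

\begin{lemma}
\label{lem:chords}
There are two parallel chords of $K$ that have a common perpendicular bisector and cut off disjoint pieces of area $|K|/5$ each.
\end{lemma}

\begin{proof}
Let $e_\theta=(\cos\theta,\sin\theta)$ and $G(\theta,t)=|K\cap\{\langle\cdot,e_\theta\rangle\le t\}|$. Suppose the line $\langle\cdot,e_\theta\rangle=t$ meets the interior of $K$, in a chord of length $\lambda$ with midpoint $M$. Then $G$ is continuously differentiable near $(\theta,t)$, with
\begin{equation}
\label{eq:dupin}
\partial_tG=\lambda\,,\qquad\partial_\theta G=-\lambda\langle M,e_\theta'\rangle\,.
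\end{equation}
Define $t_1(\theta)$ and $t_2(\theta)$ by $G=|K|/5$ and $G=4|K|/5$. Then $t_i'=\langle M_i,e_\theta'\rangle$, where $M_i$ is the midpoint of the corresponding chord. At a maximum of $t_2-t_1$, the vector $M_2-M_1$ is therefore perpendicular to both chords.
\end{proof}

\begin{prop}
\label{prop:dichotomy}
Take the bisector in Lemma~\ref{lem:chords} as the $x$-axis. If $|K\cap K^*|<\frac34|K|$, then there is a triangle $T$ with $J(T)>1.8107\,|K|$.
\end{prop}

We prove this through four lemmas, and we assume its hypothesis until the proof is complete. The statement is unaffected by scaling the axes separately. So we may take $|K|=5$ and let the chords be $\overline{BD}$ and $\overline{AE}$, where
\[
B,D=(-\omega,\pm y_1),\qquad A,E=(\omega,\pm y_2),\qquad y_1=1-s,\quad y_2=1+s\,.
\]
The trapezoid $ABDE$ has area $4\omega$, and the line $AB$ has slope $\tau=s/\omega$. Let $C$ and $F$ be the left and right ends of the chord of $K$ on the $x$-axis, and let $H$ be the hexagon $ABCDEF$; see Figure~\ref{fig:hex}.

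\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.3,yscale=1.4]
\draw[dashed] (-1.941,0.843)--(1.769,1.143)--(0.136,-1.975)--cycle;
\draw[thick,purple] plot[smooth cycle] coordinates {(-0.62,0.95) (0,1.04) (0.62,1.05) (1.22,0.8) (1.17,0) (0.93,-0.54) (0.62,-1.05) (0.08,-1.5) (-0.62,-0.95) (-1.0,-0.5) (-1.32,0) (-1.33,0.66)};
\draw (0.62,1.05)--(-0.62,0.95)--(-1.32,0)--(-0.62,-0.95)--(0.62,-1.05)--(1.17,0)--cycle;
\draw (-0.62,0.95)--(-0.62,-0.95) (0.62,1.05)--(0.62,-1.05);
\draw[dotted] (-1.32,0)--(1.17,0);
\node[above] at (0.62,1.05) {$A$};
\node[above] at (-0.62,0.95) {$B$};
\node[left] at (-1.34,-0.05) {$C$};
\node[below left] at (-0.62,-0.95) {$D$};
\node[below right] at (0.62,-1.05) {$E$};
\node[right] at (1.19,-0.05) {$F$};
\node[right] at (1.77,1.14) {$T$};
\end{tikzpicture}
\caption{The body $K$, the hexagon $H$ and the triangle $T$.}
\label{fig:hex}
\end{figure}

The area-preserving map $(x,y)\mapsto(y_i(|x|-\omega),y/y_i)$ turns the left ($i=1$) or right ($i=2$) piece of $K$ into a cap $\Gamma_i$ of area $1$. Denote its parameters by $p_i,v_i,\ell_i$. A line through an endpoint of the $i$th chord has \emph{inclination} $a$ if it becomes $y=\pm(1-ax)$ in the coordinates of $\Gamma_i$. The lines $AB$ and $DE$ have inclinations
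\begin{equation}
\label{eq:u}
u_1=\frac{\tau}{y_1^2},\qquad u_2=-\frac{\tau}{y_2^2},\qquad\text{with}\qquad u_1+u_2=\frac{4s^2}{\omega(1-s^2)^2}\ge0\,.
\end{equation}
By convexity $\Gamma_i\subset W(u_i)$. Thus $u_i\le1$, and \eqref{eq:capv} gives
\begin{equation}
\label{eq:elli}
\ell_i\le1-\frac1{2-u_i}\le\frac12-\frac{u_i}4\,.
\end{equation}

Between the chords, write $K$ as $-f_-(x)\le y\le f_+(x)$, and put $\ell_0=\int_{-\omega}^{\omega}|f_+-f_-|$. The hypothesis of Proposition~\ref{prop:dichotomy}, and the fact that the middle piece has area $3$, give
\begin{equation}
\label{eq:bad}
\ell_0+\ell_1+\ell_2>\frac54\,,\qquad \ell_0\le3-4\omega\,.
\end{equation}

For $a_i\ge u_i$, let $\Delta(a_1,a_2)$ be the area of the triangle bounded by $\overline{AB}$ and the lines through $B$ and $A$ of inclinations $a_1$ and $a_2$. These lines differ in slope from $AB$ by $\gamma_i=y_i^2(a_i-u_i)$. So for every real $t$,
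\begin{equation}
\label{eq:Delta}
\Delta(a_1,a_2)=2\omega^2\frac{\gamma_1\gamma_2}{\gamma_1+\gamma_2}\le2\omega^2\bigl(t^2\gamma_1+(1-t)^2\gamma_2\bigr)\,,
\end{equation}
where a degenerate triangle has area zero. Taking $t=y_2/2$ and using \eqref{eq:u}, we get
\begin{equation}
\label{eq:Deltasym}
\Delta(a_1,a_2)\le\frac{\omega^2}2(1-s^2)^2(a_1+a_2)-2\omega s^2\le\frac{\omega^2}2(a_1+a_2)\,.
\end{equation}

Choose supporting lines of $K$ at the upper and lower endpoints of the $i$th chord, with inclinations $a_i^+,a_i^-\ge u_i$. They enclose a cap of area $1$, so
\begin{equation}
\label{eq:support}
a_i^++a_i^-\le2\,,\qquad\text{and hence}\qquad a_i^\pm\le2-u_i\,.
\end{equation}
We can now confine the parameters to the ranges
\begin{equation}
\label{eq:ranges}
0.58<\omega<\frac{11}{16}\,,\qquad|s|<\frac13\,,\qquad u_1,u_2>-0.31\,.
\end{equation}
Indeed, \eqref{eq:u} and \eqref{eq:elli} give $\ell_1+\ell_2\le1$, so \eqref{eq:bad} gives $\ell_0>1/4$ and $\omega<11/16$. Next,
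\[
3-4\omega\le\Delta(a_1^+,a_2^+)+\Delta(a_1^-,a_2^-)\le2\omega^2,
\]
which forces $\omega>0.58$. If, say, $s>0$, then $u_1\le1$ gives $s\le\frac{11}{16}(1-s)^2$, so $s<1/3$. It also gives $-1/u_2=1/u_1+4\omega>3.32$, so $u_2>-0.31$.

The next lemma says that neither cap can have both a small loss and a small inclination. Its proof is a calculation, given in Appendix~\ref{app:incl}.

\begin{lemma}
\label{lem:incl}
Suppose that $a_1\ge u_1$, $a_2\ge u_2$ and $\ell_0\le\Delta(a_1,a_2)$. If $\{i,j\}=\{1,2\}$ and $a_j\le2-u_j$, then $\ell_i+0.3a_i>0.51$.
\end{lemma}

We will play this against the following observation. For a cap of area $1$,
\begin{equation}
\label{eq:clash}
a\le2-\frac1v\quad\Longrightarrow\quad\ell+0.3a\le1.6-v-\frac{0.3}{v}\le1.6-2\sqrt{0.3}<0.51\,.
\end{equation}
By \eqref{eq:capv}, this applies whenever the cap lies in $W(a)$.

\begin{lemma}
\label{lem:middle}
The function $f_+-f_-$ does not change sign on $[-\omega,\omega]$.
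\end{lemma}

\begin{proof}
Otherwise the two graphs share a point $X$ with abscissa $x_0\in(-\omega,\omega)$. By symmetry we may assume $x_0\le0$. Let $a_1$ be the inclination of the line $BX$, and let $a_2=\max\{a_2^+,a_2^-\}$. Both graphs are concave and pass through $B$ and $X$, so $a_1\ge u_1$ and $\Gamma_1\subset W(a_1)$.

To the right of $X$, the region between the graphs lies in the triangle that defines $\Delta(a_1,a_2)$, and outside its subtriangle $ABX$. To the left of $X$, it lies in the triangle bounded by the lines $BX$, $AX$ and $x=-\omega$, whose area is
\[
\frac{\omega+x_0}{\omega-x_0}\,|ABX|\le|ABX|\,.
\]
Hence $\ell_0\le\Delta(a_1,a_2)$. By \eqref{eq:support} and Lemma~\ref{lem:incl}, $\ell_1+0.3a_1>0.51$, which contradicts \eqref{eq:clash}.
\end{proof}

Replacing $K$ by $K^*$ if necessary, we assume that $f_+\le f_-$. Then $\ell_0\le\Delta(a_1^-,a_2^-)$, and Lemma~\ref{lem:incl} gives
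\[
\ell_i+0.3a_i^->0.51\qquad(i=1,2)\,.
\]
Thus the lower half of $K$ is the larger one between the chords. We now show that the upper half is the larger one in both caps, apart from a set of very small area.

\begin{lemma}
\label{lem:nested}
Let $\Gamma\subset W(-0.31)$ be a cap of area $1$ that lies above the line $y=-1+ax$, and suppose that $\ell+0.3a>0.51$. Then $v<0.85$ and $|\Gamma^-\setminus\Gamma^+|\le1/35$.
\end{lemma}

\begin{proof}
Since $\Gamma\cap\Gamma^*\subset W(a)$, we have $a\le1/v$. As $0.15+0.3/0.85<0.51$, the first claim follows.

Write $\Gamma$ as $-g(x)\le y\le f(x)$, with $f$ and $g$ concave and $g(x)\le1-ax$. Suppose that $|\Gamma^-\setminus\Gamma^+|>1/35$, and let $x_0=\inf\{x:g(x)>f(x)\}$. If $x_0=0$, then concavity gives $f(x)\le1-ax$ throughout, so $\Gamma\subset W(a)$, contrary to \eqref{eq:clash}. Hence $0<x_0<p$ and $f(x_0)=g(x_0)=:\eta>0$. Put
\[
O=(0,0),\qquad P=(p,0),\qquad Q=(0,1),\qquad X=(x_0,\eta),\qquad z=\frac{1-\eta}{x_0}\ge a\,.
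\]
By concavity, the part of $\Gamma$ to the right of $X$ lies in $W(z)$. Write $\ell=m+n$, where $m$ is the loss to the left of $X$ and $n$ is the loss to the right. Since $g\le f$ to the left of $X$, we have $n>1/35$.

The wedge $W(a)$ contains $\Gamma\cap\Gamma^*$ and the part of $\Gamma\cup\Gamma^*$ to the right of $X$. Thus $a\le1/(1-\ell+2n)$. Since $0.17+0.3/(0.83+2/35)<0.51$, we obtain
\begin{equation}
\label{eq:ell17}
\ell>0.17\,,\qquad p<0.83\,.
\end{equation}
Let $V$ be the point where the line $PX$ meets the line $y=1+0.31x$. By concavity, the region between the graphs of $f$ and $g$ to the left of $X$ lies in the triangle $QXV$. So $m\le|QXV|$.

\vspace{5pt}
\noindent\textbf{Case 1: $\eta\ge0.63$.} The vertical distance from $X$ to the line $y=1+0.31x$ is at most half the vertical distance from $P$ to that line, because
\[
2(1+0.31x_0-\eta)\le0.74+0.62p\le1+0.31p\,.
\]
So $\overline{XV}$ is no longer than $\overline{PX}$, and $m\le|QXP|$. To the right of $X$, both $\Gamma^+$ and $\Gamma^-$ lie in $U(z,p)$. All three of these sets contain the quadrilateral $OQXP$, of area $p/2+|QXP|$. By \eqref{eq:U}, $n\le2p/(1+zp)-p-|QXP|$. Adding the bounds for $m$ and $n$ and rearranging, we find
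\[
a\le z\le\frac2{p+\ell}-\frac1p\,.
\]
The right side increases with $p$ up to $p=(1+\sqrt2)\ell$, where it attains its maximum $(3-2\sqrt2)/\ell$. If $\ell\ge0.3$, then $p\le v\le(1+\sqrt2)\ell$, so $a\le2-1/v$, contrary to \eqref{eq:clash}. If $0.17<\ell<0.3$, then $\ell+0.3a\le\ell+0.052/\ell<0.48$, again a contradiction.

\vspace{5pt}
\noindent\textbf{Case 2: $\eta<0.63$.} Here $z>0$. Write the slope of $XP$ as $-z/k$, with $0<k\le1$. The triangle $XX^*P$ has area $p'=k\eta^2/z$. Applying \eqref{eq:capp} to the part of $\Gamma$ to the right of $X$, rescaled to a cap, gives $n\le p'(1-k)/(1+k)$. Together with the area of $QXV$, this yields
\begin{equation}
\label{eq:mn}
zm\le\frac{(1-\eta)^2}2\cdot\frac{(1+\theta)(1-k)}{1+k\theta}\,,\qquad zn\le\eta^2\,\frac{k(1-k)}{1+k}\,,\qquad\text{where }\theta=\frac{0.31}z\,.
\end{equation}
Also $1-\ell=v\ge(1-\eta^2)/z+p'$ and $p'\ge n$, so
\begin{equation}
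\label{eq:z}
z(1-n)\ge1-\eta^2+z\ell\,.
\end{equation}
In particular $z>0.6$. Using $\ell>0.51-0.3z$ when $z\le17/15$, and \eqref{eq:ell17} otherwise, we get $z\ell>0.192$. Now \eqref{eq:z} gives $z>0.79$, so $\theta<0.4$. By \eqref{eq:mn},
\begin{equation}
\label{eq:93}
\frac{zm}{(1-\eta)^2}+\frac{3zn}{\eta^2}\le(1-k)\left(\frac{0.7}{1+0.4k}+\frac{3k}{1+k}\right)\le0.93\,.
\end{equation}
The last step is equivalent to $0.23-1.698k+2.872k^2+1.2k^3\ge0$. This cubic is the sum of $1.2k(k-1/4)^2$ and $0.23-1.773k+3.472k^2$, and the latter has negative discriminant.

Since $\eta<0.63$, we have $3/\eta^2>1/(1-\eta)^2$. Hence \eqref{eq:93} implies $0.192<z\ell\le0.93(1-\eta)^2$, so $\eta<0.55$. Then \eqref{eq:z} and $n>1/35$ give $zn>0.889/34>0.026$. Because $zm+zn>0.192$, the left side of \eqref{eq:93} is at least
\[
\frac{0.166}{(1-\eta)^2}+\frac{0.078}{\eta^2}\ge\bigl(0.166^{1/3}+0.078^{1/3}\bigr)^3>(0.5495+0.4272)^3>0.93\,,
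\]
by H\"older's inequality. This contradicts \eqref{eq:93}.
\end{proof}

Lemma~\ref{lem:nested} applies to both $\Gamma_1$ and $\Gamma_2$. Since $1+u_ip_i>0$, the lines $AB$, $CD$ and $EF$ bound a triangle $T\supset H$. It consists of the trapezoid $ABDE$ and three triangles on $\overline{DE}$, $\overline{BD}$ and $\overline{AE}$, so
\begin{equation}
\label{eq:areas}
|T|=4\omega+\Delta\Bigl(\frac1{p_1},\frac1{p_2}\Bigr)+\frac{2p_1}{1+u_1p_1}+\frac{2p_2}{1+u_2p_2}\,,\qquad|H|=4\omega+p_1+p_2\,.
\end{equation}
Appendix~\ref{app:area} compares these two expressions and proves the following.

\begin{lemma}
\label{lem:area}
$|T|\le\frac32|H|+0.15$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
The set $K\setminus T$ consists of the three pieces of $K$ cut off by $\overline{AB}$, $\overline{CD}$ and $\overline{EF}$. The first lies in $K^*$, because $f_+\le f_-$. By Lemma~\ref{lem:nested}, each of the other two lies in $K^*$ apart from a set of area at most $1/35$. The three pieces, their mirror images and $H$ have disjoint interiors. Therefore
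\[
\frac{15}4>|K\cap K^*|\ge|H|+2\Bigl(|K\setminus T|-\frac2{35}\Bigr)\,.
\]
With Lemma~\ref{lem:area}, this gives
\[
J(T)=15-3|K\setminus T|-|T|>15-\frac{45}8-\frac6{35}-0.15>9.0535=1.8107\,|K|\,.\qedhere
\]
\end{proof}

Since $1.8107(\sqrt2-1)>3/4$, Propositions~\ref{prop:triangle} and~\ref{prop:dichotomy} prove Theorem~\ref{thm:axiality}. Theorem~\ref{thm:triangle} is Proposition~\ref{prop:triangle} when $J(T)\ge\frac95|K|$. In the remaining case it follows from Theorem~\ref{thm:axiality}, because $\frac95(\sqrt2-1)<3/4$.

\section{Folding symmetry in the plane}
\label{sec:fold}

For centrally symmetric bodies, the bound $4/9$ is obtained in \cite{GMSW} by folding a cap into an inscribed rectangle, and central symmetry is used only to find the rectangle. We obtain a suitable rectangle in any body from a narrowest strip. The fold at the end of the proof is theirs.

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
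Let $K$ be strictly convex with area $1$. Among all strips that contain area $5/9$ of $K$, choose a narrowest one. It contains at least as much of $K$ as any other strip of the same width. Translating it shows that its boundary lines meet $K$ in chords of equal length. This length is positive, since otherwise the strip would contain all or none of the area. Rotating the strip and using \eqref{eq:dupin} shows that the chords have a common perpendicular bisector. They are therefore opposite sides of an inscribed rectangle.

We will only fold along lines parallel to these chords, so we may scale the axes, preserving area, to make the rectangle $[-\omega,\omega]\times[-1,1]$ with the chords vertical. This is the setting of Section~\ref{subsec:lb} with $s=0$, except that the caps have areas $c_1,c_2$ with $c_1+c_2=4/9$. The supporting lines at the corners now satisfy $a_i^++a_i^-\le2/c_i$. By \eqref{eq:Delta} with $t=c_1/(c_1+c_2)$, the parts of $K$ above and below the rectangle have total area at most $4\omega^2/(c_1+c_2)=9\omega^2$. Hence
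\[
1\le\frac49+4\omega+9\omega^2=\Bigl(\frac23+3\omega\Bigr)^2,
\]
so $\omega\ge1/9$.

The larger cap has area at least $2/9$. Let $d$ be its horizontal extent. Its vertical sections lie in $[-1,1]$, and by concavity they form a nested family that shrinks away from the rectangle. If $d\le2\omega$, the whole cap folds into the rectangle. If $d>2\omega$, the part within horizontal distance $(d+2\omega)/2$ of the tip folds into the union of the cap and the rectangle. The tip and the base of the cap span a triangle of area $d$, so this part has area at least
\[
d\Bigl(\frac{d+2\omega}{2d}\Bigr)^2\ge2\omega\ge\frac29\,.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:incl}}
\label{app:incl}

By symmetry we take $i=1$, and we allow $s$ to have either sign. Since $a_2\le2-u_2$ and $s\tau\ge0$,
\[
\gamma_2\le2(y_2^2+\tau)\le2(1+s+\tau/2)^2\,.
\]
Let $c=1/\sqrt5$, and use \eqref{eq:Delta} with $t=\min\{1,c/(\omega y_1)\}$. As $1/y_1\ge1+s$, we obtain
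\begin{equation}
\label{eq:A1}
\ell_0\le0.4(a_1-u_1)+4R^2,\qquad R=\max\{\omega-c-cs,0\}\,(1+s+\tau/2)\,.
\end{equation}
By \eqref{eq:ranges}, $1.7<1+1/(2\omega)<1.9$. Thus $0<1+s+\tau/2\le1+ks$, where $k=1.7$ if $s<0$ and $k=1.9$ otherwise. The inequality of arithmetic and geometric means, applied to $k(\omega-c-cs)$ and $c(1+ks)$, gives
\[
0\le R\le R_k(\omega):=\frac{(k(\omega-c)+c)^2}{4ck}\,.
\]
Add $3/4$ of \eqref{eq:A1} to $1/4$ of the inequality $\ell_0\le3-4\omega$. The result is
\[
\ell_0\le0.3(a_1-u_1)+\Bigl(3R_k(\omega)^2+\frac34-\omega\Bigr)\,.
\]
The last bracket is convex in $\omega$. For both values of $k$ we have $R_k(0.58)<0.149$ and $R_k(11/16)<0.241$. So the bracket is less than $0.237$ at both ends of the range of $\omega$, and hence throughout it. With \eqref{eq:elli}, this gives
\[
\ell_0+\ell_2\le0.737+0.3a_1-\bigl(0.25(u_1+u_2)+0.05u_1\bigr)\,.
\]
By \eqref{eq:u}, the subtracted term is nonnegative if $s\ge0$. If $s<0$, it is at least $(s^2+0.05s)/\omega>-0.002$. Hence $\ell_0+\ell_2<0.74+0.3a_1$, and \eqref{eq:bad} yields $\ell_1+0.3a_1>0.51$. \qed

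\section{Proof of Lemma~\ref{lem:area}}
\label{app:area}

By symmetry we assume $s\ge0$. From \eqref{eq:caparea} and Lemma~\ref{lem:nested},
\[
p_1\ge\frac12\,,\qquad\frac1{p_2}\le2-u_2\le2+\tau\,,\qquad p_1,p_2<0.85\,.
\]
By \eqref{eq:ranges}, $p_i<\omega(2-s)$. It follows that $y_1^2+p_1\tau\le1\le y_2^2-p_2\tau$, and so
\begin{equation}
\label{eq:B1}
\begin{aligned}
\frac{2p_1}{1+u_1p_1}&=2p_1-\frac{2p_1^2\tau}{y_1^2+p_1\tau}\le2p_1-2p_1^2\tau\,,\\
\frac{2p_2}{1+u_2p_2}&=2p_2+\frac{2p_2^2\tau}{y_2^2-p_2\tau}\le2p_2+2p_2^2\tau\,.
\end{aligned}
\end{equation}
Put $\beta(p)=(\omega-p)^2/(2p)$ and $Z=|T|-\frac32|H|$. Substituting \eqref{eq:Deltasym} and \eqref{eq:B1} into \eqref{eq:areas} gives
\begin{equation}
\label{eq:B2}
Z\le\beta(p_1)+\beta(p_2)+2\tau(p_2^2-p_1^2)-s^2\left(2\omega+\frac{\omega^2}2(2-s^2)\Bigl(\frac1{p_1}+\frac1{p_2}\Bigr)\right).
\end{equation}
The function $\beta$ is convex in each of $\omega$ and $p$. Checking four corners shows that $\beta(p)<0.043$ for $0.58\le\omega\le11/16$ and $0.5\le p\le0.85$.

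\vspace{5pt}
\noindent\textbf{Case 1: $p_2\le p_1$.} If $p_2\ge1/2$, then $Z<0.086$. If $p_2<1/2$, then
\[
\beta(p_2)=\frac{\omega^2}{2p_2}-\omega+\frac{p_2}2\le\beta(1/2)+\frac{\omega s}2\,,
\]
so $Z<0.086+\omega(s/2-2s^2)\le0.086+\omega/32<0.11$.

\vspace{5pt}
\noindent\textbf{Case 2: $p_2>p_1$.} Put $\Sigma=v_1+p_2>1$. By \eqref{eq:bad},
\begin{equation}
\label{eq:B3}
3-4\omega\ge\ell_0>v_1+v_2-\frac34\ge\Sigma-\frac34\,.
\end{equation}
We claim that $\Sigma<1.34$. Otherwise $\ell_0>0.59$ and $\omega<0.6025$. But $a_i^-\le1/v_i$ and $v_1,p_2\ge1/2$, so \eqref{eq:Deltasym} would give
\[
\ell_0\le\Delta(a_1^-,a_2^-)\le\frac{\omega^2}2\Bigl(\frac1{v_1}+\frac1{p_2}\Bigr)\le\frac{0.6025^2}2\Bigl(2+\frac1{0.84}\Bigr)<0.58\,.
\]
This proves the claim. In particular $1/p_1+1/p_2>4/1.34$, and by \eqref{eq:ranges} the last bracket in \eqref{eq:B2} exceeds $2.1$. Note that $2.1s^2=2.1\omega^2\tau^2\ge0.7\tau^2$.

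Next, \eqref{eq:capp} and \eqref{eq:B1} give $1-(v_1-p_1)/2\le2p_1-\tau/2$, that is, $v_1+3p_1\ge2+\tau$. Since $v_1\ge p_1$, it follows that $v_1+p_1\ge1+\tau/2$. Hence $0<p_2-p_1\le\Sigma-1-\tau/2$, while $p_1+p_2\le\Sigma$. Now \eqref{eq:B2} gives
\[
Z-\beta(p_1)-\beta(p_2)\le2\Sigma(\Sigma-1)\tau-(\Sigma+0.7)\tau^2\le\frac{\Sigma^2(\Sigma-1)^2}{\Sigma+0.7}\,,
\]
and the right side increases with $\Sigma$.

If $\Sigma\le1.25$, then $Z<0.086+0.051<0.15$. If $1.25<\Sigma<1.34$, then \eqref{eq:B3} gives $\omega<0.625$, and we have $p_1\in[0.5,0.67]$ and $p_2\in[0.5,0.84]$. On these intervals $\beta(p_1)+\beta(p_2)$ is less than $0.047$ at $\omega=0.58$ and less than $0.044$ at $\omega=0.625$. By convexity in $\omega$, we conclude that $Z<0.047+0.102<0.15$. \qed

\end{document}
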